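\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\title{Recovering a Radiative Source from Rays That Miss It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The inverse source problem for the radiative transfer equation is studied when the outgoing intensity is known only on an open set $V$ of rays. It is shown that scattering removes the need for the source to be visible. In every real-analytic convex medium with positive scattering kernel, in any dimension $n\ge2$, a compactly supported $L^2$ source is determined by the data on $V$ as soon as one ray of $V$ misses its support. The set $V$ may be arbitrarily small, and no measured ray need meet the source. The scattering may be arbitrarily strong and anisotropic, and all its orders are included. If the medium is unknown, such data still determine the convex hull of the support. The uniqueness theorem holds for generic smooth media, but fails for some smooth media.
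\end{abstract}
\maketitle

\section{Introduction}
In optical molecular imaging, the distribution of a light-emitting marker in tissue is sought from the light that leaves the body. A detector covers a small part of the surface and accepts a narrow cone of directions, so most of the tissue lies on no measured ray. Without scattering, nothing can be said about a source located there. With scattering, some of its photons are deflected into the detector. We ask whether these photons determine the source.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with smooth boundary and outer normal $\nu$. Put $\partial_\pm S\Omega=\{(x,\theta)\in\partial\Omega\times\Sp:\pm\nu(x)\cdot\theta>0\}$. The intensity $u$ produced by a source $f(x)$ solves
\begin{equation}\label{rte}
\theta\cdot\nabla_xu+\sigma(x,\theta)u-\int_{\Sp}k(x,\theta,\theta')u(x,\theta')\,d\theta'=f(x),\qquad u|_{\partial_-S\Omega}=0,
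\end{equation}
where $\sigma$ and $k$ are real and smooth up to the boundary. The full and partial data are
\[
Xf=u|_{\partial_+S\Omega},\qquad X_Vf=Xf|_V,
\]
with $V\subset\partial_+S\Omega$ open. We identify $\partial_+S\Omega$ with the connected manifold $\cL$ of oriented lines that meet $\Omega$. By convexity, these lines cross $\partial\Omega$ transversally.

Stefanov and Uhlmann \cite{SU} proved that $X$ is injective for an open dense set of coefficients. Injectivity is also known for weakly anisotropic scattering \cite{BT}, and in two dimensions for kernels of finite Fourier content \cite{FST1,BM}. Hubenthal \cite{H} treated partial data. His \emph{visible set} $\mathcal M$ consists of the points $x$ such that every direction is normal to some line of $V$ through $x$. Building on \cite{FSU}, he proved that for $W\Subset\mathcal M$ the operator $X_V$ is injective on $L^2(W)$ for an open dense set of coefficients. For planar kernels of finite Fourier content, data on an arc determine $f$ in the convex hull of the arc \cite{FST2}. See \cite{SKN} for a numerical method with incomplete data. In all these results the recovered part of the source lies on measured rays.

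The closest work is that of Chung \cite{C}, who considers $n\ge3$, isotropic analytic scattering and attenuation constant in $x$. In a convex domain he recovers an interior source from all outgoing directions over an open part of the boundary. Every point then lies on a measured ray. In certain non-convex domains he recovers a boundary source hidden around a corner, under a frequency-loss assumption that makes the collision series finite. Singly scattered photons, separated by their energy, have also been used as additional data in \cite{CMOR}.

We work at a single frequency, with all orders of scattering and a general positive analytic kernel. The data may be limited arbitrarily in both position and direction. The mechanism is a form of \emph{antilocality}, which is known for fractional powers of elliptic operators \cite{SG,L} and has been used in the fractional Calder\'on problem \cite{GSU} and for the X-ray normal operator \cite{IM}. We prove that the data are analytic on the lines that miss the source, and that they have a logarithmic branch point where a line touches it. The jump across the cut is a weighted integral of $f$, which can be inverted locally.

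The results are stated in section \ref{main}. In section \ref{direct} we prove that the scattered field is analytic away from the source. In section \ref{inverse} we compute the logarithmic singularity, and in section \ref{inj} we prove the uniqueness theorem. Section \ref{smooth} deals with smooth coefficients. A support theorem used in the proof is established in appendix \ref{app}.

\section{Statement of Main Results}\label{main}
Whenever we write $X$, we assume that \eqref{rte} is uniquely solvable in $L^2$, as it is in subcritical media. The uniqueness proofs apply to any $L^2$ solution of \eqref{rte}.

\begin{definition}
We call $(\Omega,\sigma,k)$ an \emph{analytic scattering medium} if $\partial\Omega$ is real-analytic, $\sigma$ and $k$ are real-analytic near $\overline\Omega\times\Sp$ and $\overline\Omega\times\Sp\times\Sp$, and $k>0$.
\end{definition}

An example is a homogeneous ball with a Henyey--Greenstein kernel, for any anisotropy factor in $(-1,1)$ and any positive scattering strength.

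\begin{theorem}\label{thm1}
Let the medium be an analytic scattering medium, and let $W\subset\Omega$ be compact. If the open set $V\subset\partial_+S\Omega$ contains one line that misses $W$, then $X_V$ is injective on $L^2(W)$.
\end{theorem}

Nothing is assumed about the size of $V$ or the shape of $W$, and $f$ is only square integrable. The theorem is false for $k=0$.

\begin{remark}
The hypothesis holds whenever $W\Subset\mathcal M$. Indeed, let $x$ be a point of $W$ farthest from some $y\ne x$. For small $\varepsilon>0$, the point $x+\varepsilon(x-y)$ is in the open set $\mathcal M$. A line of $V$ through it, normal to $x-y$, misses $W$. So for analytic scattering media, Theorem \ref{thm1} removes both the visibility and the genericity assumptions from the injectivity result of \cite{H}.
\end{remark}

We obtain Theorem \ref{thm1} from a stronger statement. Write $Z=\supp f$, and let $\cL_Z\subset\cL$ be the open set of lines that miss $Z$.

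\begin{theorem}\label{thm2}
In an analytic scattering medium, let $f\in L^2(\Omega)$ have compact support in $\Omega$. Then $Xf$ is real-analytic on $\cL_Z$, and it cannot be continued to any line meeting $Z$. More precisely, suppose that $g$ is real-analytic on a connected open set $\cU\subset\cL$, and that $g=Xf$ on a nonempty open subset of $\cU\cap\cL_Z$. Then $\cU\subset\cL_Z$.
\end{theorem}

This locates the source even when the coefficients are unknown. We write $\ch$ for the convex hull.

\begin{corollary}\label{hull}
Let $f_1,f_2\in L^2(\Omega)$ have compact supports $Z_1,Z_2\subset\Omega$, and place them in two possibly different analytic scattering media on $\Omega$. Suppose that their data agree on an open set that contains a line missing both $\ch Z_1$ and $\ch Z_2$. Then $\ch Z_1=\ch Z_2$.
\end{corollary}

For smooth coefficients, uniqueness holds on a residual set, that is, one containing a dense $G_\delta$ in the $C^\infty$ topology.

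\begin{theorem}\label{generic}
\textup{(a)} Let $\partial\Omega$ be analytic. Fix a positive analytic phase function $\Theta(\theta\cdot\theta')$ with $\int\Theta\,d\theta'=1$. For a residual set of pairs of positive functions $\sigma_a,\sigma_s\in C^\infty(\overline\Omega)$, the conclusion of Theorem \ref{thm1} holds for all $W$ and $V$ in the medium $\sigma=\sigma_a+\sigma_s$, $k=\sigma_s\Theta$.

\textup{(b)} Let $\partial\Omega$ and $\sigma$ be smooth. For a residual set of $k\in C^\infty(\overline\Omega\times\Sp\times\Sp)$, the following holds for every nonempty open $V$: if $f\in L^2(\Omega)$ and $X_Vf=0$, then $f=0$.
\end{theorem}

Part (b) has a soft proof, which uses fine angular oscillations of $k$ and gives no explicit medium. The next result shows that neither analyticity nor the condition on $W$ can simply be dropped from Theorem \ref{thm1}.

\begin{proposition}\label{sharp}
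Let $\sigma=1$, and let $W\subset\Omega$ be a closed ball.

\textup{(a)} There are a smooth, positive, subcritical $k$ and a nonzero smooth $f$ supported in $W$ such that $Xf=0$ on all lines missing $W$.

\textup{(b)} If $k$ is a subcritical positive constant, there is a nonzero $f\in L^2(\Omega)$ such that $Xf=0$ on all lines missing $W$.
\end{proposition}

\begin{remark}
We prove no stability estimate. If $\overline V$ is a compact subset of $\cL_W$, then $X_V$ is smoothing on $L^2(W)$ by Theorem \ref{thm2}. A Lipschitz estimate in Sobolev norms, such as the one in \cite{H}, is then impossible.
\end{remark}

\section{The Direct Problem}\label{direct}
Let $T_1=\theta\cdot\nabla_x+\sigma$, and let $K$ be the integral operator in \eqref{rte}. The equation means that $u=T_1^{-1}F$, where $F=f+Ku$ and $T_1^{-1}$ is attenuated integration along the backward ray. Thus
\begin{equation}\label{data}
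Xf(\ell)=\int_{\ell\cap\Omega}E(x,\theta)F(x,\theta)\,dl(x),\qquad E(x,\theta)=e^{-\int_0^{\tau_+}\sigma(x+r\theta,\theta)\,dr},
\end{equation}
where $\theta$ is the direction of $\ell$ and $\tau_+$ is the exit time.

In sections \ref{direct}--\ref{inj} the medium is an analytic scattering medium and $Z\Subset\Omega$. Set
\[
\cS=\{\omega\in\C^n:\omega\cdot\omega=1,\ |\im\omega|<\varepsilon_0\}.
\]
We fix $\varepsilon_0$ so that $\sigma$ and $k$ are bounded and holomorphic for directions in $\cS$ and for $x$ in a complex neighborhood of $\overline\Omega$. Then $F(x,\theta)$ is holomorphic in $\theta\in\cS$, and
\[
N(x)=\sup_{\theta\in\cS}|F(x,\theta)|\in L^2(\Omega).
\]

A \emph{weight} is a bounded holomorphic function $\alpha(x,\omega,z)$, defined for $\omega\in\cS$, for $x$ near a given point of $\Omega$, and for a parameter $z$ near $0$. In polar coordinates, the corresponding moment of $u$ is
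\begin{equation}\label{peierls}
u_\alpha(x,z):=\int_{\Sp}\alpha(x,\omega,z)u(x,\omega)\,d\omega=\int_\Omega\alpha(x,\omega,z)G(x,y)F(y,\omega)\,dy.
\end{equation}
In the last integral $r=((x-y)\cdot(x-y))^{1/2}$, $\omega=(x-y)/r$ and
\[
G(x,y)=r^{1-n}\exp\Big(-\int_0^r\sigma(y+\tau\omega,\omega)\,d\tau\Big).
\]

We will deform this integral into the complex domain, as in the method of distortion analyticity \cite{Hu}. Suppose that $\Phi:\overline\Omega\to\C^n$ is sufficiently close to the identity in $C^1$. Then $\Phi(x)-\Phi(y)$ differs from $x-y$ by a small multiple of $|x-y|$. Hence $r$, $\omega$ and $G$ are defined and holomorphic at $(\Phi(x),\Phi(y))$ for $x\neq y$, and
\begin{equation}\label{deform}
\omega\in\cS,\qquad |G(\Phi(x),\Phi(y))|\le C|x-y|^{1-n}.
\end{equation}

\begin{lemma}\label{analytic}
\textup{(a)} Near each point of $\Omega\setminus Z$, the function $F$ extends to a bounded holomorphic function of $(x,\theta)$, $\theta\in\cS$. The moments $u_\alpha$ are real-analytic in $(x,z)$ there.

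\textup{(b)} Near a boundary point, take analytic coordinates $v=(v',v_n)$ in which $\Omega=\{v_n>0\}$. Then $F$ extends holomorphically in $(v',\theta)$, with domain and bound independent of the small $v_n>0$.
\end{lemma}

\begin{proof}
Taking $\alpha=k(x,\theta,\cdot)$ in \eqref{peierls} gives
\[
N(x)\le|f(x)|+C\int_\Omega|x-y|^{1-n}N(y)\,dy.
\]
Away from $Z$, Young's inequality improves $N\in L^p_{\rm loc}$ to $N\in L^q_{\rm loc}$ whenever $1/p-1/q<1/n$. After finitely many steps, $N$ is locally bounded on $\overline\Omega\setminus Z$. We define $F$ at every point of this set by the integral \eqref{peierls}.

Fix $x_0\in\overline\Omega\setminus Z$ and a small $\delta$. Let $U=\Omega\cap B(x_0,\delta)$, and let $\chi\in C_0^\infty(B(x_0,\delta))$ equal $1$ near $x_0$. In case (a) put $\Phi_\zeta(x)=x+\chi(x)\zeta$, $\zeta\in\C^n$. In case (b) let $\Phi_\zeta$ be the map $v\mapsto(v'+\chi\zeta,v_n)$, $\zeta\in\C^{n-1}$. In both cases $\Phi_\zeta$ is holomorphic in $\zeta$ and is $O(|\zeta|)$-close to the identity in $C^1$. For small real $\zeta$ it is a diffeomorphism of $U$, and it fixes $\Omega\setminus U$.

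Changing variables in \eqref{peierls}, we find for real $\zeta$ that $F_\zeta(x,\theta)=F(\Phi_\zeta(x),\theta)$ satisfies $F_\zeta=M_\zeta F_\zeta+h_\zeta$ on $U\times\cS$. Here
\[
M_\zeta H(x,\theta)=\int_Uk(\Phi_\zeta(x),\theta,\omega)\,G(\Phi_\zeta(x),\Phi_\zeta(y))\,H(y,\omega)\det D\Phi_\zeta(y)\,dy,
\]
with $\omega$ the direction of $\Phi_\zeta(x)-\Phi_\zeta(y)$. The term $h_\zeta$ is the same integral over $\Omega\setminus U$, with $H=F$.

By \eqref{deform}, both expressions are defined for small complex $\zeta$. The function $h_\zeta$ is holomorphic in $(\zeta,\theta)$. It is bounded because $N$ is integrable and is bounded near $\overline U$. The operator $M_\zeta$ preserves the class of bounded functions holomorphic in $(\zeta,\theta)$. Its norm is at most $C\delta$ in the supremum norm, with $C$ independent of $\delta$ once $\zeta$ is small enough. If $C\delta<1$, the series $\sum_jM_\zeta^jh_\zeta$ is therefore a bounded holomorphic extension of $F_\zeta$, for every $x\in U$.

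Evaluating at $x_0$, or on the $v_n$-axis through $x_0$, proves the claims about $F$. The same change of variables in \eqref{peierls} then shows that $u_\alpha(x_0+\zeta,z)$ is holomorphic in $(\zeta,z)$.
\end{proof}

\begin{corollary}\label{segments}
Consider an analytic family of segments that lie on lines of $\cL$ and miss $Z$. Suppose that each endpoint either stays on $\partial\Omega$ or stays in $\Omega$. Then the integral of $EF$ over the segment is real-analytic in the parameters. In particular, $Xf$ is real-analytic on $\cL_Z$.
\end{corollary}

\begin{proof}
The exit point depends analytically on the line, so $E$ is analytic. Near a boundary endpoint, the line $\ell$ is a graph $v'=c(v_n,\ell)$ with $c$ analytic. Integrate over a short interval $0<v_n<\delta$ using Lemma \ref{analytic}(b), and over the rest using Lemma \ref{analytic}(a).
\end{proof}

\section{The Inverse Source Problem near a Touching Line}\label{inverse}
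Write $x=(x',x_n)$ and $x'=(x_1,x'')$, where $x''$ is absent if $n=2$. Let $Q_\rho=(-\rho,\rho)^n$. From now on the parameter is $z=(t,p)\in\R\times\R^{n-1}$. We write $A\equiv B$ if $A(z)-B(z)$, for small real $z$ with $t>0$, is the restriction of a function analytic in a full neighborhood of $z=0$.

\subsection{A family of ruled surfaces}
\begin{lemma}\label{touch}
Assume the hypotheses of Theorem \ref{thm2}, and suppose that some line of $\cU$ meets $Z$. Given $\varepsilon>0$, there are Euclidean coordinates with $0\in Z$ and functions
\begin{equation}\label{phase}
\varphi(x,p)=x_n-q(x')-\mu|x'-p|^2,\qquad s(x,z)=\varphi(x,p)-t,
\end{equation}
where $\mu>0$ and $q$ is a real polynomial of degree at most two with $q(0)=0$ and $|\nabla q(0)|<\varepsilon$. There is also a weight $\alpha_0$ near $x=0$, positive for real arguments. For all small $\rho$ they satisfy
\begin{equation}\label{neg}
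\varphi<0\quad\text{on }\big((Z\cap\overline{Q}_\rho)\times\R^{n-1}\big)\setminus\{(0,0)\},
\end{equation}
\begin{equation}\label{D}
D(z):=\int_{Q_\rho\cap\{s>0\}}u_{\alpha_0}(x,z)\,dx\equiv0.
\end{equation}
\end{lemma}

\begin{proof}
By Corollary \ref{segments}, $g=Xf$ on a component $\cC$ of $\cU\cap\cL_Z$. Since $\cU$ is connected, $\cC$ has a boundary point in $\cU$, and this line meets $Z$. Choose $\ell\in\cC$ very near it, and let $d=\operatorname{dist}(\ell,Z)>0$. We may assume that all lines parallel to $\ell$ at distance at most $2d$ belong to $\cU$.

Let $\ell_a=\{x''=0,\ x_n=a\}$, oriented by $e_1$. Choose coordinates so that $\ell=\ell_d$ and the origin is a point of $Z$ nearest to $\ell$. Then $\ell_a\in\cC$ for $0<a\le d$, and $\ell_0\in\cU$. On $Z$ we have $|x''|^2+(x_n-d)^2\ge d^2$. Hence
\[
x_n\le|x''|^2/d\quad\text{on }Z':=Z\cap\{x_n\le d\}.
\]
For small $\mu>0$, let $y$ maximize
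\[
\psi(x)=x_n-2|x''|^2/d+2\mu x_1^2
\]
over $Z'$. Since $\psi(y)\ge\psi(0)=0$, we get $|y''|=O(\sqrt\mu)$ and $|y_n|=O(\mu)$. Define
\[
\varphi(x,p)=\psi(x)-\psi(y)-\mu|x'-y'|^2-\mu|x'-y'-p|^2.
\]
On $Z'\times\R^{n-1}$ this is negative except at $(y,0)$.

The terms in $x_1^2$ cancel. So for fixed $z$ and $x''$, the equation $\varphi(x,p)=t$ defines a line $\ell(z,x'')$. Its direction $\theta_p$ depends analytically on $p$ alone. If $\mu$, $|p|$ and $|x''-y''|$ are small, this line is close to $\ell_t$, uniformly for $0\le t\le d/2$. These lines then belong to $\cU$, their chords in $\Omega$ lie in $\{x_n<d\}$, and those with $t=d/2$ belong to $\cC$. For $t>0$ they miss $Z$, since $\varphi\le0$ on $Z'$. By connectedness,
\begin{equation}\label{inC}
\ell(z,x'')\in\cC\quad\text{for }0<t\le d/2.
\end{equation}

Now move the origin to $y$. Then $\varphi$ has the form \eqref{phase} with $|\nabla q(0)|=O(\sqrt\mu)$, and \eqref{neg} holds. Fix $\mu$ small. We can write $s=x_n-h(x',z)$, and we may assume that
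\begin{equation}\label{flat}
|h(x',0)|\le\tfrac14|x'|_\infty\quad\text{for small }x'.
\end{equation}

Let $|x''|_\infty\le\rho$. For $z$ near $0$, the two parts of the chord $\ell(z,x'')$ on which $|x_1|\ge\rho$ miss $Z$. By Corollary \ref{segments}, their contribution to \eqref{data} is analytic near $z=0$. By \eqref{inC}, the whole integral equals $g(\ell(z,x''))$ for $t>0$, and this is also analytic near $z=0$. Subtracting, and integrating in $x''$, we obtain
\begin{equation}\label{surf}
\int_{|x'|_\infty<\rho}(EF)\big((x',h(x',z)),\theta_p\big)\,dx'\equiv0.
\end{equation}
Put $\alpha_0(x,\omega,z)=E(x,\theta_p)k(x,\theta_p,\omega)$. For $t>0$ the set $\overline Q_\rho\cap\{s\ge0\}$ misses $Z$, so $(EF)(x,\theta_p)=u_{\alpha_0}(x,z)$ there. Hence $D$ is analytic for $t>0$, and $-\partial_tD$ is the left side of \eqref{surf}. Integrating from a small fixed positive value of $t$ gives \eqref{D}.
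\end{proof}

\subsection{Logarithmic moments}
For real $s\ne0$, let $\log_\pm s=\log|s|\pm i\pi\mathbf 1_{s<0}$. We extend $\log_\pm$ holomorphically to $\pm\im s>0$. For a weight $\alpha$ defined near $x=0$, set
\[
I_\pm[\alpha](z)=\int_{Q_\rho}u_\alpha(x,z)\log_\pm s(x,z)\,dx.
\]

\begin{lemma}\label{local}
Let $Q'$ be $Q_\rho$, or $Q_\rho\setminus Q_{\rho'}$ with $\rho'<\rho$. Let $\Psi(x,z)$ be holomorphic in $z$ and dominated by an integrable function of $x$. Suppose that $\Psi$ is jointly real-analytic near the points $(x,0)$ with $x\in\overline{Q'}$ and $s(x,0)=0$. Then $\int_{Q'}\Psi\log_\pm s\,dx\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{flat}, the surface $s(x,0)=0$ stays away from the ends of the vertical segments that make up $Q'$. On each segment that meets it, move the path of the $x_n$-integration to a small half-circle around $h(x',0)$ in $\pm\im x_n>0$. On the new paths $s(x,0)$ is bounded away from zero, so the integral is analytic in $z$.
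\end{proof}

By \eqref{neg} and Lemma \ref{analytic}(a), $I_\pm[\alpha]$ is therefore independent of the small $\rho$, modulo $\equiv$. The same is true with $u_\alpha$ replaced by $f$ times a holomorphic function.

We next deform the sphere of directions away from the tangent plane of the surface. Write $\omega=(e\cos\vartheta,\sin\vartheta)$ with $e\in\mathbb S^{n-2}$ and $|\vartheta|\le\pi/2$, so that $d\omega=\cos^{n-2}\vartheta\,d\vartheta\,de$. For $n=2$, $de$ is counting measure on $\{\pm1\}$. Fix a small $\vartheta_0$, depending only on $n$ and $\varepsilon_0$. Let $\cS_\pm\subset\cS$ be the cycle obtained by replacing $[-\vartheta_0,\vartheta_0]$ with the half-circle in $\pm\im\vartheta\ge0$. On $\cS_\pm$ we have $|\omega|\le2$ and $|\omega_n|\ge c_0>0$.

We apply Lemma \ref{touch} with $\varepsilon$ much smaller than $c_0$. Then $|\omega\cdot\nabla s(y,z)|\ge c_0/2$ for $\omega\in\cS_\pm$ and complex $(y,z)$ near $0$. The quadratic polynomial $r\mapsto s(y+r\omega,z)$ thus has exactly one zero $r_*(y,\omega,z)$ in a fixed disc $|r|\le R_0$. This zero is simple, it is holomorphic in $(y,z)$, and
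\begin{equation}\label{rstar}
|r_*|\le C_0|s(y,z)|.
\end{equation}
For a weight $\alpha$, define
\begin{gather*}
A(r)=\alpha(y+r\omega,\omega,z)\,e^{-\int_0^r\sigma(y+\tau\omega,\omega)\,d\tau},\qquad \beta(y,\omega,z)=\int_0^{r_*}A(r)\,dr,\\
B_\pm\alpha(y,z)=\int_{\cS_\pm}\beta\,d\omega,\qquad P_\pm\alpha(y,\theta',z)=\int_{\cS_\pm}k(y,\omega,\theta')\,\beta\,d\omega.
\end{gather*}
Then $P_\pm\alpha$ is again a weight, and both $B_\pm\alpha$ and $P_\pm\alpha$ vanish where $s=0$. The next identity describes the effect of one collision. The use of logarithms with holomorphic amplitudes is modelled on the ramified Cauchy problem \cite{HLW}.

\begin{proposition}\label{onestep}
For every weight $\alpha$ and all small $\rho$,
\[
I_\pm[\alpha]\equiv\int_{Q_\rho}f(y)\,B_\pm\alpha(y,z)\log_\pm s(y,z)\,dy+I_\pm[P_\pm\alpha].
\]
\end{proposition}

\begin{proof}
We treat the sign $+$; the other is symmetric. Choose $R$ much smaller than $R_0$ and than the domain of $\alpha$, and then $\rho$ much smaller than $R$. By \eqref{peierls}, $I_+[\alpha]$ is the integral of
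\begin{equation}\label{integrand}
\alpha(x,\omega,z)\,G(x,y)\,F(y,\omega)\log_+s(x,z)
\end{equation}
over $x\in Q_\rho$, $y\in\Omega$.

\emph{Step 1: change of the region.} The integral of $\alpha GF$ over $y\in\Omega\setminus Q_{2\rho}$ is analytic in $(x,z)$ for $x$ near $\overline Q_\rho$. By Lemma \ref{local}, we may restrict $y$ to $Q_{2\rho}$.

We claim that we may then enlarge the range of $x$ to $Q_R$. The compact set
\[
H=\{x\in\overline Q_R\setminus Q_\rho:s(x,0)=0\}
\]
misses $Z$ by \eqref{neg}. By \eqref{flat}, it also misses the top and bottom faces of $Q_\rho$, $Q_{2\rho}$ and $Q_R$. Take $\chi\in C_0^\infty(\Omega\setminus Z)$ with $\chi\ge0$, equal to $1$ near $H$ and to $0$ near those faces. Put $\Phi_\zeta(x)=x+\zeta\chi(x)e_n$. For small real $\zeta$, this diffeomorphism preserves the three cubes.

Fix a real $z$. In the integral of \eqref{integrand} over $(Q_R\setminus Q_\rho)\times Q_{2\rho}$, substitute $\Phi_\zeta(x)$ and $\Phi_\zeta(y)$ for $x$ and $y$. The logarithm becomes $\log_+(s(x,z)+\zeta\chi(x))$. By \eqref{deform} and Lemma \ref{analytic}(a), the new integral is holomorphic for small $\zeta$ with $\im\zeta>0$. It is continuous up to real $\zeta$. Indeed, the logarithm is continuous in $\zeta$ with values in $L^2_x$, and the $y$-integral of the other factors is dominated by a fixed $L^2_x$ function.

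The integral is constant for real $\zeta$, so it is constant in the half-disc. At a small fixed $\zeta=i\delta$, the quantity $s(x,0)+i\delta\chi(x)$ is bounded away from zero on $Q_R\setminus Q_\rho$. The integral is therefore analytic near $z=0$, which proves the claim.

\emph{Step 2: deformation of the sphere.} For $y\in Q_{2\rho}$, write $x=y+\tau L\omega$ with $0<\tau<1$, where $L=L(y,\omega)$ is the distance from $y$ to $\partial Q_R$ in the direction $\omega$. If $|\vartheta|\le\vartheta_0$, the ray leaves through a lateral face. Thus $L=L'(y',e)/\cos\vartheta$ and
\[
x=(y'+\tau L'e,\ y_n+\tau L'\tan\vartheta).
\]
These formulas are holomorphic in $\vartheta$, and $\im s(x,z)=\tau L'\im\tan\vartheta\ge0$ in the upper half-disc. For fixed $(y,e,\tau)$ we apply Cauchy's theorem in $\vartheta$; the only possible singularity is a logarithmic one on the real diameter. We get
\begin{equation}\label{polar}
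I_+[\alpha]\equiv\int_{Q_{2\rho}}\int_{\cS_+}F(y,\omega)\int_0^{L}A(r)\log_+s(y+r\omega,z)\,dr\,d\omega\,dy,
\end{equation}
where $r$ runs along a straight segment in $\C$.

\emph{Step 3: integration by parts.} Let $\tilde A(r)=\int_{r_*}^rA$, and abbreviate $s(y+r\omega,z)$ to $s_r$. Since $\tilde A$ vanishes at the only zero of $s_r$, the inner integral in \eqref{polar} equals
\[
\beta(y,\omega,z)\log_+s(y,z)+\tilde A(L)\log_+s_L-\int_0^L\frac{\tilde A(r)}{s_r}\,\partial_rs_r\,dr.
\]
The quotient $\tilde A/s_r$ is holomorphic in $(r,z)$. Also $|s_L|\ge cR$, because $|L|\ge R/4$ while $|r_*|\le C(\rho+|z|)$. So the last two terms extend holomorphically in $z$, uniformly in $(y,\omega)$. As $|F|\le N\in L^1$, they contribute an analytic function.

In the first term, insert $F(y,\omega)=f(y)+\int k(y,\omega,\theta')u(y,\theta')\,d\theta'$. This gives the stated identity on $Q_{2\rho}$, and Lemma \ref{local} returns us to $Q_\rho$.
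\end{proof}

All orders of scattering can now be summed, whatever the size of $k$.

\begin{lemma}\label{sum}
There are weights $\alpha_\pm$ with $\alpha_\pm=\alpha_0+P_\pm\alpha_\pm$.
\end{lemma}

\begin{proof}
For small $\delta$, consider the complex neighborhood of the origin
\[
\mathcal D=\{(y,z):|y|+4C_0|s(y,z)|<\delta,\ |z|<\delta\}.
\]
Let $(y,z)\in\mathcal D$, $\omega\in\cS_\pm$ and $0\le\tau\le1$. Since $s$ is quadratic in $x$ and vanishes at $y+r_*\omega$, \eqref{rstar} gives
\[
|s(y+\tau r_*\omega,z)|\le(1-\tau)|s(y,z)|+C\tau|r_*|^2\le(1-\tau/2)|s(y,z)|.
\]
Also $|y+\tau r_*\omega|\le|y|+2C_0\tau|s(y,z)|$. Hence $(y+\tau r_*\omega,z)\in\mathcal D$. It follows that $P_\pm$ acts on the bounded holomorphic functions on $\mathcal D\times\cS$, with norm $O(\delta)$. Take $\alpha_\pm=\sum_jP_\pm^j\alpha_0$.
\end{proof}

\section{Injectivity of $X_V$ without a Visibility Condition}\label{inj}
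\begin{proof}[Proof of Theorem \ref{thm2}]
Analyticity on $\cL_Z$ is Corollary \ref{segments}. Suppose that some line of $\cU$ meets $Z$, and use the notation of section \ref{inverse}. Put $b_\pm=B_\pm\alpha_\pm$ and $b=b_+-b_-$. By Lemma \ref{sum} and Proposition \ref{onestep},
\[
I_\pm[\alpha_0]=I_\pm[\alpha_\pm]-I_\pm[P_\pm\alpha_\pm]\equiv\int_{Q_\rho}f\,b_\pm\log_\pm s\,dy.
\]
On the other hand, \eqref{D} gives
\[
I_+[\alpha_0]-I_-[\alpha_0]=2\pi i\Big(\int_{Q_\rho}u_{\alpha_0}\,dx-D\Big)\equiv0.
\]
For $t>0$ we have $s<0$ on $Z\cap Q_\rho$, so $\log_\pm s=\log(-s)\pm i\pi$ there. Consequently
\begin{equation}\label{branch}
\int_{Q_\rho}f(y)\,b(y,z)\log\big(t-\varphi(y,p)\big)\,dy\equiv0.
\end{equation}

For fixed small real $p$, the left side of \eqref{branch} is holomorphic in $t$ in a small disc slit along the negative axis. For $t>0$ it agrees with a function holomorphic in the whole disc. Its jump across the slit therefore vanishes:
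\[
\int_{Q_\rho\cap\{\varphi(\cdot,p)>t\}}f(y)\,b(y,z)\,dy=0.
\]
For $t\ge0$ this identity is trivial, so it holds for all small real $z$. Since $b=0$ where $\varphi=t$, differentiation in $t$ gives
\begin{equation}\label{half}
\int_{Q_\rho\cap\{\varphi(\cdot,p)>t\}}f(y)\,\partial_tb(y,z)\,dy=0.
\end{equation}

We now compute $\partial_tb(0,0)$. Let $\xi=\nabla_xs(0,0)=(-\nabla q(0),1)$. At $(y,z)=(0,0)$ we have $r_*=0$, $\partial_tr_*=1/(\omega\cdot\xi)$ and $\alpha_\pm=\alpha_0$. For each $e$, the function
\[
\lambda_e(\vartheta)=\omega\cdot\xi=\sin\vartheta-(e\cdot\nabla q(0))\cos\vartheta
\]
has exactly one zero $\vartheta_e$ in $|\vartheta|<\vartheta_0$. This zero is real and $\lambda_e'(\vartheta_e)>0$. Let $\omega_e$ be the corresponding direction. By the residue theorem,
\begin{align*}
\partial_tb(0,0)&=\Big(\int_{\cS_+}-\int_{\cS_-}\Big)\frac{\alpha_0(0,\omega,0)}{\omega\cdot\xi}\,d\omega\\
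&=-2\pi i\int_{\mathbb S^{n-2}}\frac{\alpha_0(0,\omega_e,0)\cos^{n-2}\vartheta_e}{\lambda_e'(\vartheta_e)}\,de\ne0.
\end{align*}
This is where $k>0$ is used. By \eqref{neg} and \eqref{half}, Proposition \ref{support} applies to $f\mathbf 1_{Q_\rho}$ with $a=\partial_tb$. It shows that $f=0$ near $0$, which contradicts $0\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\in L^2(W)$ and $X_Vf=0$. The set $V\cap\cL_Z$ is open and nonempty. Theorem \ref{thm2}, with $\cU=\cL$ and $g=0$, shows that no line meets $Z$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hull}]
Let $Y=\ch Z_2$, and let $\cU$ be the component of $\cL_Y$ that contains the given line. The data of $f_2$ are analytic on $\cU$. By Theorem \ref{thm2}, no line of $\cU$ meets $Z_1$.

We claim that the lines of $\cU$ cover $\Omega\setminus Y$. This is clear if $Y$ is empty. Otherwise, consider the triples $(\theta,\xi,x)$ with $\theta\perp\xi$ unit vectors, $x\in\Omega$ and $x\cdot\xi>\max_{y\in Y}y\cdot\xi$. The lines $x+\R\theta$ so obtained are exactly those of $\cL_Y$. For each $(\theta,\xi)$, the admissible $x$ form a nonempty open convex set. So the set of triples is connected if $n\ge3$, and has two components if $n=2$, one for each orientation of $(\theta,\xi)$. In either case, every point of $\Omega\setminus Y$ occurs in each component. This proves the claim.

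Thus $Z_1\subset\ch Z_2$. The reverse inclusion follows by symmetry.
\end{proof}

\section{Smooth Coefficients}\label{smooth}
\begin{proof}[Proof of Theorem \ref{generic}]
(a) These media are subcritical, so $\mathrm{Id}-T_1^{-1}K$ is invertible. The operator $X$ depends continuously on $(\sigma_a,\sigma_s)$ in norm. Let $W\subset\Omega$ be a finite union of closed rational balls. Let $V\subset\cL_W$ be a nonempty member of a countable basis of $\cL$. Take $\psi$ in a countable dense subset of $L^2(W)$, and $j\ge1$.

The media for which $\psi$ is at distance less than $1/j$ from the range of $(X_V|_{L^2(W)})^*$ form an open set. By Theorem \ref{thm1}, this set contains all positive polynomial pairs, so it is dense. On the intersection of these countably many sets, each $X_V|_{L^2(W)}$ is injective. The general case follows by enlarging $W$ and shrinking $V$.

(b) Let $h\ge0$ be a nonzero function in $C_0^\infty(\partial_+S\Omega)$ or in $C_0^\infty(\Omega\times\Sp)$. For $\chi\in C^\infty(\Sp)$, the pairing of $h\chi$ with $Xf$ (for the measure $|\nu\cdot\theta|\,dS\,d\theta$) or with $u$, respectively, equals
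\[
\Lambda_{k,\chi}(f,u)=\iint(f+Ku)(x,\theta)\,v_h(x,\theta)\,\chi(\theta)\,dx\,d\theta.
\]
In the first case $v_h$ is $E$ times the extension of $h$ along lines. In the second, it is the attenuated integral of $h$ along the forward ray. In both cases $v_h\ge0$ is smooth on $\overline\Omega\times\Sp$ and does not depend on $k$ or $\chi$. Let $U_h$ be the open set of $x\in\Omega$ with $v_h(x,\cdot)\not\equiv0$.

Fix $\theta_0$, and a function $\psi\in C_0^\infty(\Omega\times\Sp)$ such that $v_h(x,\theta_0)>0$ on its support. Let $\mathcal O$ be the set of $k$ for which, for some $\chi$, the functional
\[
(f,u)\mapsto\Lambda_{k,\chi}(f,u)-\iint u\psi
\]
has norm less than $1/j$ on $L^2(\Omega)\times L^2(\Omega\times\Sp)$. This set is open.

To see that it is dense, fix $k_0$ and $m$. Take a nonzero real cutoff $\phi(\theta)$ supported close to $\theta_0$, and a local coordinate $\vartheta$ there. Put
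\[
k=k_0+M^{-m}\phi(\theta)\cos(M\vartheta)\frac{\psi(x,\theta')}{v_h(x,\theta)},\qquad
\chi=\frac{M^m\phi\cos(M\vartheta)}{\int\phi^2\cos^2(M\vartheta)\,d\theta}.
\]
The added term contributes exactly $\iint u\psi$ to $\Lambda_{k,\chi}$. Integration by parts in $\vartheta$ shows that $\|\Lambda_{k_0,\chi}\|\to0$ as $M\to\infty$. Since $k\to k_0$ in $C^{m-1}$ and $m$ is arbitrary, $\mathcal O$ is dense.

Intersect these sets over all $j$, over countably many $\psi$ spanning a dense subspace of $L^2(U_h\times\Sp)$, and over countably many $h$. We choose the $h$ so that every nonempty open $V$ supports one of the first kind, and every ball in $\Omega$ supports one of the second kind that is independent of $\theta$.

Let $k$ be in the intersection, and let $X_Vf=0$. A function $h$ of the first kind gives $u=0$ on $U_h\times\Sp$. Now take a function of the second kind supported over a ball in $U_h$. For this function $U_h=\Omega$, by convexity. Hence $u=0$, and so $f=0$.
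\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Let $W=\overline B(0,3r)$. Take nonzero smooth radial functions $F_1,F_2\ge0$, supported in $\{3r/2\le|x|\le2r\}$ and $\{|x|\le r\}$ respectively. Put $F=F_1-cF_2$ and $u=T_1^{-1}F$, which is smooth on $\overline\Omega\times\Sp$.

Let $x\in\overline\Omega$ with $|x|>2r$. Then $u(x,\theta)>0$ if the backward ray crosses the shell and misses the inner ball. If $c$ is large, $u(x,\theta)<0$ when the backward ray passes through $0$. So $\int e^{\lambda u}u\,d\theta'$ increases from $-\infty$ to $\infty$ with $\lambda$, with positive derivative. Its unique zero $\lambda(x)$ is smooth in $x$.

Multiply $\lambda$ by a cutoff that vanishes near $\{|x|\le2r\}$ and equals $1$ outside $W$. Set $k=\varepsilon e^{\lambda(x)u(x,\theta')}$, with $\varepsilon$ small enough that the medium is subcritical. Then $Ku$ depends only on $x$ and vanishes outside $W$. Thus $u$ solves \eqref{rte} with the smooth source $f=F-Ku$, supported in $W$. We have $f\ne0$ because $u\ne0$. Finally $Xf=0$ on $\cL_W$ by \eqref{data}.

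(b) Take any nonzero $F\in C_0^\infty(W)$, and put $u=T_1^{-1}F$ and $f=F-Ku$. The conclusion follows as in (a).
\end{proof}

\appendix
\section{A Support Theorem for Integrals over Caps}\label{app}
The following is a variant of the local support theorem of Boman and Quinto \cite{BQ}, for integrals over one side of a hypersurface. We give a direct proof, using a majorant norm of the kind employed for the Goursat problem \cite{W}.

\begin{proposition}\label{support}
Let $\varphi$ be as in \eqref{phase}. Let $f\in L^1(\R^n)$ have compact support, with $\varphi<0$ on $(\supp f\times\R^{n-1})\setminus\{(0,0)\}$. Let $a(x,t,p)$ be holomorphic near $0$, with $a(0)\ne0$. If
\[
\int_{\varphi(x,p)>t}a(x,t,p)f(x)\,dx=0
\]
for all small real $(t,p)$, then $f=0$ near $0$.
\end{proposition}

\begin{proof}
We may assume that $a(0)=1$. As $\delta\to0$, the compact sets
\[
K_\delta=\{(x,p):x\in\supp f,\ \varphi(x,p)\ge-\delta\}
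\]
are eventually contained in any neighborhood of $(0,0)$. Put $\eta=x'-p$ and $\tau=\varphi+\delta$. Then $(\eta,p,\tau)$ are global coordinates on $\R^n\times\R^{n-1}$, and $0\le\tau\le\delta$ on $K_\delta$. Define
\[
\Lambda(b)=\iint_{\tau>0}b(\eta,p,\tau)f(x)\,dx\,dp.
\]
We show that $\Lambda$ vanishes on polynomials, using two identities.

First, write $\tilde a(\eta,p,\tau,\tau')=a(x,\tau'-\delta,p)$, and let $\psi(p,\tau)$ be a polynomial. Multiply the hypothesis at $t=\tau'-\delta$ by $\partial_{\tau'}\psi(p,\tau')$ and integrate over $0<\tau'<\delta$. Add the hypothesis at $t=-\delta$, multiplied by $\psi(p,0)$. Integrating in $p$, and by parts in $\tau'$, gives
\begin{equation}\label{id1}
\Lambda(\psi)=\Lambda\Big((1-\tilde a|_{\tau'=\tau})\psi+\int_0^\tau(\partial_{\tau'}\tilde a)\,\psi(p,\tau')\,d\tau'\Big).
\end{equation}

Second, differentiation in $p_j$ at fixed $x$ is $\partial_{p_j}-\partial_{\eta_j}+2\mu\eta_j\partial_\tau$. Let $J$ denote integration in $\tau$ from $0$. For a polynomial $c$ and fixed $x$, the function $\mathbf 1_{\tau>0}Jc$ is Lipschitz and compactly supported in $p$. Its $p_j$-derivative has integral zero, so
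\begin{equation}\label{id2}
\Lambda(\eta_jc)=\frac1{2\mu}\Lambda\big((\partial_{\eta_j}-\partial_{p_j})Jc\big).
\end{equation}

Write a polynomial $b$ as $\psi+\sum_j\eta_jc_j$, where $\psi=b|_{\eta=0}$ and each other monomial is assigned to the first $\eta_j$ that divides it. Then \eqref{id1} and \eqref{id2} give $\Lambda(b)=\Lambda(\mathcal Rb)$. Here $\mathcal Rb$ is the sum of the functions to which $\Lambda$ is applied on their right sides, including the factor $1/(2\mu)$.

For a power series $b=\sum b_{\gamma l}\,(\eta,p)^\gamma\tau^l$, set
\[
\|b\|=\sum_{\gamma,l}|b_{\gamma l}|\frac{r^{|\gamma|}\kappa^l}{w(|\gamma|,l)},\qquad w(m,l)=\prod_{i=1}^l\Big(1+\frac m{2i}\Big).
\]
We have $w(m,l)\le\binom{m+l}{l}\le2^{m+l}$. So $\|b\|$ bounds $|b|$ on the polydisc $|\eta_j|,|p_j|\le r/2$, $|\tau|\le\kappa/2$.

Since $w$ is nondecreasing in both arguments, multiplication by $(\eta,p)^\gamma\tau^l$ has norm at most $r^{|\gamma|}\kappa^l$, and $\|J\|\le\kappa$. Expand $\tilde a$ in its Taylor series. For $\delta\le\kappa/2$, the part of $\mathcal R$ coming from \eqref{id1} then has norm $O(r+\kappa)$.

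Now consider a monomial divisible by some $\eta_j$, of degree $m$ in $(\eta,p)$ and $l$ in $\tau$. If $m=1$, then \eqref{id2} sends it to zero. If $m\ge2$, it is sent to monomials of degrees $m-2$ and $l+1$, whose coefficients have absolute values summing to at most $m/(2\mu(l+1))$. Since
\[
\frac{w(m,l)}{w(m-2,l+1)}=\frac{2(l+1)}m,
\]
this part of $\mathcal R$ has norm at most $\kappa/(\mu r^2)$.

Choose $r$ small, and then $\kappa$ much smaller than $\mu r^2$, so that $\|\mathcal R\|\le1/2$ for all $\delta\le\kappa/2$. Then choose $\delta$ so small that $K_\delta$ lies in the polydisc. Now $\Lambda$ is bounded on the Banach space $\{\|b\|<\infty\}$, in which polynomials are dense. Hence $\Lambda=\Lambda\circ\mathcal R$ on this space, and so $\Lambda=0$. By the Weierstrass theorem, $f(x)=0$ for almost every $(x,p)$ with $\varphi(x,p)>-\delta$. This set contains a neighborhood of $(0,0)$.
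\end{proof}

\end{document}
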